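\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[The exact rate in Peng's central limit theorem]
{On the exact rate of convergence in Peng's central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in Peng's one-dimensional central limit theorem with zero
lower variance and bounded moments of order $2+\beta$, the error on
$\beta$-H\"older test functions is $O(n^{-\beta/2})$. This rate is optimal
and replaces Krylov's rate $n^{-\beta^2/(4+2\beta)}$. When the lower
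variance is positive, an extra logarithmic factor is in general
unavoidable. We find its exact order for $\beta<1$ and, under a fourth
moment condition, for $\beta=1$.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Consider a nonempty family $\Theta$ of real random variables with mean
zero and a number $\beta\in(0,1]$. Put
$$
\bar\sigma=\sup_{\xi\in\Theta}(E\xi^2)^{1/2},\quad
\underline\sigma=\inf_{\xi\in\Theta}(E\xi^2)^{1/2},\quad
M_\beta=\sup_{\xi\in\Theta}E|\xi|^{2+\beta},
$$
and assume throughout that $\bar\sigma>0$ and $M_\beta<\infty$. For
functions on $\bR$ write
$$
\|f\|=\sup_x|f(x)|,\qquad
[f]_\beta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta},
$$
and take a function $\phi$ with $[\phi]_\beta\le1$.

Given a Wiener process $w_t$ relative to a filtration $\{\cF_t\}$
satisfying the usual conditions, set
$$
v(t,x)=\sup E\phi\Big(x+\int_t^1\sigma_s\,dw_s\Big),
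$$
the supremum being over progressively measurable processes with values in
$[\underline\sigma,\bar\sigma]$. The discrete counterpart of $v$ is given
by $v_n(1,x)=\phi(x)$ and
$$
v_n(k/n,x)=\sup_{\xi\in\Theta}Ev_n\big((k+1)/n,x+\xi/\sqrt n\big),
\quad k=0,\dots,n-1.
$$
In the formulation of N.V. Krylov \cite{Kr20}, Peng's central limit theorem
\cite{Pe08} says that $v_n(0,0)\to v(0,0)$. Our main result gives the exact
rate in the degenerate case.

\begin{theorem}\label{main}
If $\underline\sigma=0$, then for all $n\ge1$
\begin{equation}\label{mainbound}
|v(0,0)-v_n(0,0)|\le N\,\frac{M_\beta}{\bar\sigma^2}\,n^{-\beta/2},
\end{equation}
where $N$ depends on $\beta$ alone.
\end{theorem}

\begin{remark}
Estimate \eqref{mainbound} is sharp in $n$, $M_\beta$, and $\bar\sigma$.
Indeed, take $\ell\ge\bar\sigma$ and $\Theta=\{0,\xi\}$, where $\xi$ equals
each of $\pm\ell$ with probability $\bar\sigma^2/(2\ell^2)$ and is zero
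otherwise. Then $M_\beta/\bar\sigma^2=\ell^\beta$. For
$\phi(x)=\dist(x,\ell n^{-1/2}\bZ)^\beta$ we have $v_n(0,0)=0$. If
$n\ge\ell^2/\bar\sigma^2$, the control $\sigma\equiv\ell/\sqrt n$ gives
$v(0,0)\ge\ell^\beta n^{-\beta/2}E\dist(w_1,\bZ)^\beta$.
\end{remark}

\begin{remark}
Krylov \cite{Kr20} obtained the rate $n^{-\beta^2/(4+2\beta)}$ for all
$\underline\sigma\ge0$. For Lipschitz $\phi$ this is $n^{-1/6}$, which he
improved to $n^{-1/4}$ when the fourth moments are bounded and the third
ones vanish. See \cite{HL24} for an extension allowing uncertain means. To
our knowledge these were the best rates for general Lipschitz $\phi$ and
$\underline\sigma=0$. Theorem \ref{main} gives $n^{-1/2}$.

For $\underline\sigma>0$ and $\beta=1$, Y. Song \cite{So20} found a rate
$n^{-\alpha/2}$ with some $\alpha\in(0,1)$. He recently improved it to
$n^{-1/2}\ln n$ in \cite{So26}, leaving open whether the logarithm is
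needed. Convex and concave $\phi$, for which the limit is an ordinary
Gaussian expectation, are treated in \cite{FPSS}.

If $\Theta=\{0,\xi\}$, Theorem \ref{main} bounds the error of the random
walk approximation in Brownian optimal stopping. That problem was studied,
under stronger assumptions, by D. Lamberton and L.C.G. Rogers
\cite{La02,LR00}.
\end{remark}

The idea of the proof is as follows. When $\underline\sigma=0$, the second
derivative of $v$ in $x$ may be only a measure, but its time derivative
turns out to be Lipschitz in $x$. This leads to an error
$O(n^{-\beta/2})$ on each of about $\ln n$ dyadic time scales. The error
on a scale is moreover controlled by a local average of $v-\phi$, and along
a nearly optimal strategy these averages can be summed without losing a
logarithm.

Sections \ref{aux} and \ref{proof} carry this out. In Section \ref{nondeg}
we treat $\underline\sigma>0$. There we get the rate $n^{-\beta/2}\ln n$
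and, if $\beta=1$ and the fourth moments are bounded, the rate
$(n^{-1}\ln n)^{1/2}$. Thus both rates of \cite{Kr20} are improved for
every fixed $\Theta$. Section \ref{sharp} shows that the two logarithmic
factors are exact. The letter $N$ stands for constants that may change from
line to line. In Sections \ref{aux} and \ref{proof} they depend only on
$\beta$.

\section{Auxiliary estimates}\label{aux}

We first change the scale and reverse time. Put
$$
\ell=(M_\beta/\bar\sigma^2)^{1/\beta},\quad
h=\bar\sigma^2/\ell^2\in(0,1],\quad
\lambda=\underline\sigma/\bar\sigma,\quad T=nh.
$$
Replace each $\xi$ by $\xi/\ell$ and $\phi(x)$ by
$(\sqrt n/\ell)^\beta\phi(\ell x/\sqrt n)$, keeping the notation. Then still
$[\phi]_\beta\le1$, and
\begin{equation}\label{norm}
\sup_\Theta E\xi^2=h,\quad \inf_\Theta E\xi^2=\lambda^2h,\quad
\sup_\Theta E|\xi|^{2+\beta}=h.
\end{equation}
Call a process $x_t=x+\int_0^t\sigma_s\,dw_s$, $t\ge0$, {\em admissible} if
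$\lambda\le|\sigma_s|\le1$. For $f$ with $[f]_\beta<\infty$ define
$$
Sf(x)=\sup_\Theta Ef(x+\xi),\quad Q_tf(x)=\sup Ef(x_t),\quad
H_tf(x)=Ef(x+w_t),
$$
the second supremum being over admissible processes starting at $x$. Set
$u(t)=u(t,\cdot)=Q_t\phi$.

We use the following standard facts (see \cite[Chapter 3]{Kr80} and
\cite[Chapters I, III]{PS06}). The operators $Q_t$ do not depend on the
filtered space or on the Wiener process, so it makes no difference whether
the sign of $\sigma$ is prescribed. They form a semigroup, and
$u(t-s,x_s)$, $s\le t$, is a supermartingale for every admissible process.
If $\lambda=0$, then by a time change
$$
u(t,x)=\sup_{\tau\le t}E\phi(x+w_\tau),
$$
where $\tau$ runs through stopping times. In that case $u$ is nondecreasing
in $t$, the closed sets
$$
Z_t=\{x:u(t,x)=\phi(x)\}
$$
shrink as $t$ grows, and $\inf\{s\ge0:x+w_s\in Z_{t-s}\}$ is an optimal
stopping time. Also, on the open set $\{u>\phi\}$ the function $u$ is
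smooth and $\partial_tu=\frac12D^2u$, where $D=\partial/\partial x$.

By Brownian scaling the original error is
\begin{equation}\label{scaling}
v_n(0,0)-v(0,0)=(\ell/\sqrt n)^\beta\big(S^n\phi(0)-u(T,0)\big).
\end{equation}
The operators $S$ and $Q_t$ are monotone and subadditive, and they commute
with translations and with adding constants. Hence they increase neither
uniform distances nor H\"older seminorms, and
$$
[u(t)]_\beta\le1,\quad \|u(t)-u(s)\|\le|t-s|^{\beta/2}.
$$
It is also clear that, for $f=f_1-f_2$,
\begin{equation}\label{short}
|Q_tf_1(x)-Q_tf_2(x)-f(x)|\le\sup E|f(x_t)-f(x)|.
\end{equation}

By uniform integrability, adding to $\Theta$ all limits in law of its
elements changes neither $S$ nor \eqref{norm}. We therefore assume that
both extreme variances are attained in $\Theta$.

The first lemma combines two familiar devices, exchanging paths at their
meeting time and coupling by reflection \cite{LR86}. The latter is also
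used in \cite{So26}, for uniformly parabolic linear equations.

\begin{lemma}\label{swap}
Let $x_t,y_t$ be admissible processes starting at $x,y$, and let $\theta$
be their first meeting time. Let $[f_1]_\beta,[f_2]_\beta<\infty$ and
$f=f_1-f_2$. Then for $t,b>0$
$$
Ef_1(x_t)+Ef_2(y_t)\le Q_tf_1(y)+Q_tf_2(x)+E[f(x_t)-f(y_t);\theta>t],
$$
$$
P\big(\theta>t,\ \langle x_\cdot-y_\cdot\rangle_t\ge b\big)
\le|x-y|/\sqrt b.
$$
\end{lemma}

\begin{proof}
Exchanging the two paths after $\theta$ gives admissible processes
$x'_t,y'_t$ starting at $x,y$. The difference
$f_1(x_t)+f_2(y_t)-f_1(y'_t)-f_2(x'_t)$ is zero if $\theta\le t$ and equals
$f(x_t)-f(y_t)$ otherwise. This gives the first inequality. Next,
$x_t-y_t$ is a time-changed Wiener process, and on the event in the second
inequality that Wiener process does not reach zero by time $b$. By the
reflection principle this has probability $P(|w_b|<|x-y|)$.
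\end{proof}

Next we estimate the error of one step. Given a continuous function $q$, a
point $(t,x)$, and a number $A$, consider the condition
\begin{equation}\label{C}
\begin{gathered}
\int_{-y}^y|q(t,x+z)-q(t,x)|\,dz\le Ay^{1+\beta}\quad\forall y>0,\\
|q(t+b,x)-q(t,x)|\le A\quad\forall b\in[0,1].
\end{gathered}
\end{equation}

\begin{lemma}\label{step}
Let $U$ and $q=\partial_tU$ be continuous on $(0,\infty)\times\bR$. Fix
$(t,x)$ and suppose that \eqref{C} holds, $[U(t)]_\beta<\infty$, and
$\frac12D^2U(t)\le q(t)$ in the sense of distributions. Let $p$ be the right
derivative of $U(t)$ at $x$, and put
$$
\rho(t,x,y)=U(t,x)+py+2\int_0^y(y-z)q(t,x+z)\,dz-U(t,x+y).
$$
Then $\rho\ge0$, and for $\xi\in\Theta$ and $a=E\xi^2$
$$
|EU(t,x+\xi)-U(t+a,x)+E\rho(t,x,\xi)|\le3Ah.
$$
\end{lemma}

\begin{proof}
The function $U(t)$ is the sum of a concave function and a $C^2$ function,
so $p$ exists. As a function of $y$, $\rho$ is convex and vanishes at zero
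together with its right derivative. Hence $\rho\ge0$. The expression to be
estimated equals
$$
2E\int_0^\xi(\xi-z)[q(t,x+z)-q(t,x)]\,dz-\int_0^a[q(t+b,x)-q(t,x)]\,db,
$$
and its absolute value is at most $2AE|\xi|^{2+\beta}+Aa\le3Ah$.
\end{proof}

Until the end of Section \ref{proof} we assume that $\lambda=0$. For $r>0$
define
$$
\delta_r=\frac{u(r)-\phi}{r^{\beta/2}},\quad
K_r(z)=\frac{\beta}{2\sqrt r}\Big(1+\frac{|z|}{\sqrt r}\Big)^{-1-\beta},
\quad g_r=K_r*\delta_r.
$$
Since $K_r$ is a probability density, $\delta_r$ and $g_r$ take values in
$[0,1]$. From $K_r(y+z)\le(1+|z|/\sqrt r)^2K_r(y)$ we get
\begin{equation}\label{harnack}
g_r(x+z)\le2(1+z^2/r)g_r(x).
\end{equation}

\begin{lemma}\label{reg}
(a) For $t>0$ the derivative $q=\partial_tu$ exists, is continuous, and
satisfies $0\le q\le Nt^{\beta/2-1}$. Moreover, $\frac12D^2u(t)\le q(t)$ in
the sense of distributions, with equality outside $Z_t$.

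(b) If $r\ge1$, $t\in[r,2r]$, and $x\in\bR$, then \eqref{C} holds with
$A=Ng_r(x)/r$.
\end{lemma}

\begin{proof}
Take any $r>0$ and $a\in(0,r/2]$, and put
$$
d(t)=\big(u(t+a)-u(t)\big)/a\ge0.
$$
Fix $(t,x)$. Let $\tau$ be the optimal stopping time for $u(t+a,x)$
described above, and let $x_b=x+w_{b\wedge\tau}$. The supermartingale
$u(t+a-b,x_b)$, $b\le t+a$, has the same expectation at both ends. Hence,
for $s\in[0,t]$ and $b=t-s$,
$$
u(t+a,x)=Eu(s+a,x_b),\qquad u(t,x)\ge Eu(s,x_b).
$$
If $\tau\le b$, then $x_b\in Z_{t+a-\tau}\subset Z_{s+a}$, so that
\begin{equation}\label{vanish}
d(s,x_b)=0\quad\text{on }\{\tau\le b\}.
\end{equation}
It follows that $d(t)\le H_{t-s}d(s)$. For $t\in[r/2,2r]$ and
$s\in[0,r/4]$, comparison of the Gaussian kernels yields
$d(t)\le\sqrt8H_{2r}d(s)$. We integrate this in $s$ and note that
$\int_0^{r/4}d(s)\,ds\le u(r)-\phi$ by the monotonicity of $u$. The kernel
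of $H_{2r}$ is at most $NK_r$, and so
\begin{equation}\label{size}
d(t)\le Nr^{\beta/2-1}H_{2r}\delta_r\le Nr^{\beta/2-1}g_r,
\quad t\in[r/2,2r].
\end{equation}

Now let $t\in[r,2r]$, $b=r/2$, $s=t-b$, and $y\in\bR$. Let
$y_\cdot=y-w_{\cdot\wedge\tau'}$, where $\tau'$ is optimal for $u(t,y)$ when
$-w$ is used as the Wiener process. Then $u(t,y)=Eu(s,y_b)$. Apply Lemma
\ref{swap} at time $b$ with $f_1=u(s+a)$ and $f_2=u(s)$. Since $d\ge0$ and
\eqref{vanish} holds,
$$
d(t,x)-d(t,y)\le E[d(s,x+w_b);\theta\wedge\tau>b].
$$
Put $\gamma=\theta\wedge\tau\wedge b$. By \eqref{size} and \eqref{harnack}
the right-hand side is at most
$$
Nr^{\beta/2-2}g_r(x)E(\gamma+w_\gamma^2)=2Nr^{\beta/2-2}g_r(x)E\gamma.
$$
On $\{\tau>c\}$ we have $\langle x_\cdot-y_\cdot\rangle_c\ge c$. Hence Lemma
\ref{swap} gives $P(\theta\wedge\tau>c)\le|x-y|/\sqrt c$ for all $c>0$, and
$E\gamma\le2|x-y|\sqrt b$. Interchanging $x$ and $y$ and using
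\eqref{harnack} once more, we obtain
\begin{equation}\label{space}
|d(t,x+z)-d(t,x)|\le Nr^{(\beta-3)/2}g_r(x)|z|(1+z^2/r),\quad t\in[r,2r].
\end{equation}
For the same $t$ and any $b\in[0,r]$, \eqref{short} and \eqref{space} imply
\begin{equation}\label{time}
|d(t+b,x)-d(t,x)|\le Nr^{(\beta-3)/2}g_r(x)\sqrt b.
\end{equation}

Thus, as $a\downarrow0$, the functions $d$ are locally bounded and locally
equicontinuous in $\{t>0\}$. They converge to $\partial_tu$ as
distributions, hence locally uniformly, and \eqref{size}--\eqref{time} hold
with $q$ in place of $d$. The inequality $\frac12D^2u(t)\le q(t)$ follows
from $H_bu(t)\le u(t+b)$ as $b\downarrow0$. This proves (a).

Let $r\ge1$. The second line of \eqref{C} follows from \eqref{time}, and for
$y\le\sqrt r$ the first line follows from \eqref{space}. If $y>\sqrt r$,
then $K_r\ge N^{-1}r^{\beta/2}y^{-1-\beta}$ on $[-y,y]$. By \eqref{size} and
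\eqref{harnack},
\begin{align*}
\int_{-y}^yq(t,x+z)\,dz&\le Ny^{1+\beta}r^{-\beta/2}(K_r*q(t))(x)\\
&\le Ny^{1+\beta}r^{-1}H_{2r}g_r(x)\le Ny^{1+\beta}r^{-1}g_r(x).
\end{align*}
By \eqref{size}, $2yq(t,x)$ admits the same bound, and (b) follows.
\end{proof}

By a {\em walk} we mean a sequence $X_0=0,X_1,\dots,X_n$, adapted to a
filtration $\{\cG_k\}$, such that the conditional law of
$\eta_k=X_k-X_{k-1}$ given $\cG_{k-1}$ is almost surely the law of an
element of $\Theta$. If $[f]_\beta<\infty$, then $S^nf(0)$ is the supremum
of $Ef(X_n)$ over all walks. This follows by backward induction: the
functions $S^kf$ are uniformly continuous, so nearly optimal elements of
$\Theta$ can be chosen piecewise constant in $x$. In particular,
$$
\Gamma:=\sup_{[f]_\beta\le1}|S^nf(0)-Q_Tf(0)|\le2T^{\beta/2}<\infty.
$$

As is customary in the martingale central limit theorem (see \cite{Bo82}),
we measure time along a walk by its conditional variance. Put
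$$
s_k=T+1-\sum_{i=1}^kE(\eta_i^2\mid\cG_{i-1}),\qquad t_k=1+(n-k)h.
$$
Then $s_k\ge t_k\ge1$, and $s_k$ is $\cG_{k-1}$-measurable for $k\ge1$. Let
$\cR=\{1,2,4,\dots\}\cap[1,T+1]$, define $r_k\in\cR$ by $r_k\le s_k<2r_k$,
and set
$$
\cE=h\sum_{k=1}^nE\,\frac{g_{r_k}(X_{k-1})}{r_k}.
$$
The bound $g_r\le1$ only gives $\cE\le N\ln(2+T)$. The next lemma is what
removes the logarithm of $T$.

\begin{lemma}\label{key}
Let $T\ge1$ and $L\ge0$. If a walk satisfies $E\phi(X_n)\ge u(T,0)-L$, then
$$
\cE\le N\ln(2+\Gamma+L).
$$
\end{lemma}

\begin{proof}
On the event $\{r_k=r\}\in\cG_{k-1}$ we have
$$
E(|X_n-X_{k-1}|^2\mid\cG_{k-1})\le s_{k-1}-1\le s_k<2r.
$$
On this event \eqref{harnack} and Jensen's inequality for the function
$1/(1+x)$ give $g_r(X_{k-1})\le6E(g_r(X_n)\mid\cG_{k-1})$. Since
$s_k\ge t_k$, the equality $r_k=r$ holds for at most $3r/h$ values of $k$.
It holds for none of them unless $s_n<2r$. Therefore, with
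$f_r=g_r-\delta_r$,
\begin{equation}\label{split}
\begin{split}
\cE&\le18\sum_{r\in\cR}E[g_r(X_n);s_n<2r]\\
&\le18\sum_{r\in\cR}E\delta_r(X_n)+18\sum_{r\in\cR}E[f_r(X_n);s_n<2r].
\end{split}
\end{equation}

In the first sum we use the near optimality of the walk. By the definition
of $\Gamma$ and Lemma \ref{reg} (a),
$$
Eu(r,X_n)\le u(T+r,0)+\Gamma\le u(T,0)+NrT^{\beta/2-1}+\Gamma.
$$
Subtracting $E\phi(X_n)$ and recalling that $\delta_r\le1$, we find
$$
E\delta_r(X_n)\le N(r/T)^{1-\beta/2}+\min\big(1,(\Gamma+L)r^{-\beta/2}\big).
$$
The sum of these terms over $\cR$ is at most $N\ln(2+\Gamma+L)$.

In the second sum we use cancellation. Fix $r$ and put $U(t)=H_tf_r$. We
have $\|f_r\|\le1$ and $[f_r]_\beta\le4r^{-\beta/2}$, so that
$$
[\partial_tU(t)]_\beta\le N\min(t^{-1-\beta/2},r^{-\beta/2}t^{-1})
\le Nr^{-\beta/4}t^{-1-\beta/4}.
$$
Since $\partial_tU(t+b)=H_b\partial_tU(t)$, Lemma \ref{step} applies to $U$
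with $A=2[\partial_tU(t)]_\beta$ and $\rho=0$. We use it conditionally on
$\cG_{k-1}$ with $(t,x)=(s_k,X_{k-1})$, in which case $t+a=s_{k-1}$. Summing
over $k$ gives
\begin{equation}\label{lind}
EU(s_n,X_n)-U(T+1,0)\le Nr^{-\beta/4}\sum_{k=1}^nht_k^{-1-\beta/4}
\le Nr^{-\beta/4}.
\end{equation}
Next, $U(t)=K_r*H_t\delta_r-H_t\delta_r$, and
$$
|H_t\delta_r(x-z)-H_t\delta_r(x)|\le\min(1,|z|/\sqrt t)
\le(|z|/\sqrt t)^{\beta/2}.
$$
Integrating against $K_r$ we get $\|U(t)\|\le N(r/t)^{\beta/4}$. Also
$\|U(t)-f_r\|\le4(t/r)^{\beta/2}$. Hence
$$
\|f_r1_{t<2r}-U(t)\|\le N\min(t/r,r/t)^{\beta/4},
$$
and by \eqref{lind}
$$
E[f_r(X_n);s_n<2r]\le N(r/T)^{\beta/4}+Nr^{-\beta/4}
+NE\min(s_n/r,r/s_n)^{\beta/4}.
$$
Summed over $r\in\cR$, each term on the right is dominated by geometric
series, the last one pointwise under the expectation. Thus the second sum
in \eqref{split} is at most $N$.
\end{proof}

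\section{Proof of Theorem \protect\ref{main}}\label{proof}

By \eqref{scaling} we have to show that $\Gamma\le N$. If $T<1$, then
$\Gamma\le2$, so let $T\ge1$. From now on $\rho$ is the function of Lemma
\ref{step} corresponding to $U=u$. Applying Lemmas \ref{step} and \ref{reg}
conditionally, as in \eqref{lind}, we see that for every walk
\begin{equation}\label{tele}
\Big|Eu(s_n,X_n)-u(T+1,0)+\sum_{k=1}^nE\rho(s_k,X_{k-1},\eta_k)\Big|
\le N\cE.
\end{equation}

{\em Step 1. The upper bound for $S^n\phi(0)$.}
Only walks with $E\phi(X_n)\ge u(T,0)$ need be considered, and for them
Lemma \ref{key} holds with $L=0$. Since $\phi\le u$, $\rho\ge0$, and
$u(T+1,0)\le u(T,0)+1$, inequality \eqref{tele} yields
\begin{equation}\label{upper}
S^n\phi(0)\le u(T,0)+N\ln(2+\Gamma).
\end{equation}

{\em Step 2. The lower bound for $S^n\phi(0)$.}
Recall that $\Theta$ contains $0$ and a variable $\xi$ with $E\xi^2=h$. Let
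$\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let $Y_0=0$,
$Y_k=\xi_1+\dots+\xi_k$. Let $\kappa$ be the first $k\in\{1,\dots,n\}$ for
which the closed segment joining $Y_{k-1}$ and $Y_k$ meets $Z_{t_k}$, with
$\kappa=\infty$ if there is none. Then $X_k=Y_{k\wedge\kappa}$ is a walk
for the filtration generated by the $\xi_k$, and $s_k=t_{k\wedge\kappa}$.

We claim that
\begin{equation}\label{over}
E[|\xi_\kappa|^\beta;\kappa\le n]\le N.
\end{equation}
Fix $R\ge1$. Call an index $k\in\{1,\dots,n\}$ {\em marked} if $k\le\kappa$
and $\dist(Y_{k-1},Z_{t_k})\le R$. This event belongs to $\cG_{k-1}$. Let
$V(R)$ be the expected number of marked indices. By the Berry--Esseen
inequality with moments of order $2+\beta$ (see \cite[Chapter V]{Pe75}) and
\eqref{norm},
$$
\sup_x|P(Y_j\le x\sqrt{jh})-P(w_1\le x)|
\le N\frac{jE|\xi|^{2+\beta}}{(jh)^{1+\beta/2}}\le N(jh)^{-\beta/2}.
$$
Hence there is an integer $j\le NR^2/h$ such that $P(Y_j>R)\ge1/3$ and
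$P(Y_j<-R)\ge1/3$.

Suppose that $k$ is marked, and let $z$ be the (leftmost) point of
$Z_{t_k}$ nearest to $Y_{k-1}$. Given $\cG_{k-1}$, the point $z$ lies
between $Y_{k-1}$ and $Y_{k-1+j}$ with probability at least $1/3$. In that
case no index $\ge k+j$ is marked, because $z\in Z_{t_i}$ for
$k\le i\le n$. We apply this to the first marked index, then to the first
marked index at least $j$ steps later, and so on. It follows that
$$
V(R)\le j\sum_{i\ge0}(2/3)^i\le NR^2/h.
$$
If $\kappa=k$, then $\dist(Y_{k-1},Z_{t_k})\le|\xi_k|$. Since $\xi_k$ is
independent of $\cG_{k-1}$,
$$
E[|\xi_\kappa|^\beta;\kappa\le n]\le1+E[|\xi|^\beta V(|\xi|);|\xi|\ge1]
\le1+Nh^{-1}E|\xi|^{2+\beta},
$$
which proves \eqref{over}.

We now estimate the sum in \eqref{tele}. Lemma \ref{reg} (a) gives
$$
0\le\rho(t,x,y)\le|y|^\beta+py+Nt^{\beta/2-1}y^2.
$$
Taking $y=\pm\sqrt t$ we get $|p|\le Nt^{(\beta-1)/2}$, and consequently
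$$
\rho(t,x,y)\le N|y|^\beta+Nt^{\beta/2-1}y^21_{y^2>t}.
$$
For $k<\kappa$ we have $\rho(s_k,X_{k-1},\eta_k)=0$, because
$\frac12D^2u(t_k)=q(t_k)$ near the segment joining $Y_{k-1}$ and $Y_k$. The
same is true for $k>\kappa$, because then $\eta_k=0$. By \eqref{over} the
sum in \eqref{tele} is therefore at most
$$
N+NE\Big[\xi^2\sum_{k=1}^nt_k^{\beta/2-1}1_{t_k<\xi^2}\Big]
\le N+\frac NhE\Big[\xi^2\int_0^{\xi^2}t^{\beta/2-1}\,dt\Big]\le N.
$$

If $\kappa\le n$, then $X_n$ is within $|\xi_\kappa|$ of $Z_{s_n}$, and so
$u(s_n,X_n)-\phi(X_n)\le2|\xi_\kappa|^\beta$. Otherwise $s_n=1$ and this
difference is at most $1$. Put $L=(u(T,0)-E\phi(X_n))^+$. Since
$u(T+1,0)\ge u(T,0)$, we conclude from \eqref{tele}, \eqref{over}, and
Lemma \ref{key} that
$$
L\le N+N\cE\le N\ln(2+\Gamma)+N\ln(1+L).
$$
The last term is at most $L/2+N$. Hence $L\le N\ln(2+\Gamma)$ and
\begin{equation}\label{lower}
S^n\phi(0)\ge u(T,0)-N\ln(2+\Gamma).
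\end{equation}

Estimates \eqref{upper} and \eqref{lower} hold for every $\phi$ with
$[\phi]_\beta\le1$. Thus $\Gamma\le N\ln(2+\Gamma)$. As $\Gamma$ is finite,
it is bounded by a constant depending only on $\beta$. \qed

\section{Rates of convergence in the nondegenerate case}\label{nondeg}

In this section $\underline\sigma>0$. The theorem is stated in the original
scale.

\begin{theorem}\label{second}
(a) With $N$ depending only on $\beta$ and $\underline\sigma/\bar\sigma$,
$$
|v(0,0)-v_n(0,0)|\le N\,\frac{M_\beta}{\bar\sigma^2}\,n^{-\beta/2}\ln(n+1).
$$

(b) If $\beta=1$ and $M_2:=\sup_\Theta E\xi^4<\infty$, then, with an
absolute constant $N$,
$$
|v(0,0)-v_n(0,0)|\le N\,\frac{\bar\sigma M_2^{1/2}}{\underline\sigma^2}
\Big(\frac{\ln(n+1)}{n}\Big)^{1/2}.
$$
\end{theorem}

For $\beta=1$ assertion (a) is Song's theorem \cite{So26}, and our proof of
(a) adapts his chain of derivative estimates to H\"older data. The proof of
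(b) rests on Skorokhod embedding, with a scale that is readjusted after
every step. Embeddings were used for optimal stopping in \cite{LR00}. In
\cite{EMZ} they give the rate $(n^{-1}\ln n)^{1/2}$ for sums of independent
bounded vectors.

\begin{proof}
(a) We use the scale of Section \ref{aux}. In Lemma \ref{swap} take $x_t$
with a positive control and $y_t$ with a negative one, so that
$\langle x_\cdot-y_\cdot\rangle_t\ge4\lambda^2t$. Maximizing over both
controls gives
\begin{equation}\label{smooth}
[Q_tf_1-Q_tf_2]_1\le\|f_1-f_2\|/(\lambda\sqrt t).
\end{equation}
We use this three times. First, $\|\phi-H_t\phi\|\le t^{\beta/2}$ and
$[H_t\phi]_1\le Nt^{(\beta-1)/2}$, so the pair $\phi,H_t\phi$ gives
$[u(t)]_1\le Nt^{(\beta-1)/2}$. Second, applying \eqref{smooth} over the
time $t/2$ to $u(t/2)$ and its translates, we get
$[Du(t)]_1\le Nt^{\beta/2-1}$. By Taylor's formula this implies
$\|u(t+a)-u(t)\|\le Nat^{\beta/2-1}$. Third, the pair $u(t/2+a),u(t/2)$
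gives
$$
[u(t+a)-u(t)]_1\le Nat^{(\beta-3)/2}.
$$
Using \eqref{short} as in Lemma \ref{reg}, we find that $q=\partial_tu$
exists and
$$
\|q(t)\|\le Nt^{\beta/2-1},\qquad
|q(t+b,x+z)-q(t,x)|\le Nt^{(\beta-3)/2}(|z|+\sqrt b).
$$
By interpolation, $[q(t)]_\beta\le N/t$.

Let $G(p)=\frac12\max(p,\lambda^2p)$. At every point where the Lipschitz
function $Du(t)$ is differentiable, Taylor's formula shows that
$(Q_au(t)-u(t))/a\to G(D^2u(t))$ as $a\downarrow0$. Hence
$D^2u(t)=G^{-1}(q(t))$ almost everywhere. As $G^{-1}$ is Lipschitz, this
holds everywhere and $[D^2u(t)]_\beta\le N/t$. For $t\ge1$, in view of
\eqref{norm}, both $Su(t)$ and $u(t+h)$ differ from $u(t)+hq(t)$ by at most
$Nh/t$. Summing over $t=1+kh$, $0\le k<n$, we obtain
$$
\|S^nu(1)-u(T+1)\|\le N\ln(n+1).
$$
Replacing $u(1)$ by $\phi$ and $u(T+1)$ by $u(T)$ costs at most $2$, and (a)
follows from \eqref{scaling}.

(b) This time we rescale with $\ell=\bar\sigma$, so that $h=1$ and $T=n$.
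Formula \eqref{scaling} and the first two relations in \eqref{norm} remain
valid. Let $\Lambda=4M_2/\underline\sigma^4\ge4$, a number unaffected by the
rescaling.

Skorokhod's theorem \cite[Theorem 37.6]{Bi95} embeds the law of any
$\xi\in\Theta$ in a Wiener process by a stopping time with mean $E\xi^2$ and
second moment at most $4E\xi^4$. An admissible process $z_t$ with $z_0=0$ is
a time-changed Wiener process, and $\lambda^2t\le\langle z\rangle_t\le t$.
Hence there is a stopping time $\tau$ such that $z_\tau$ has the law of
$\xi$ and
$$
E\xi^2\le E\tau\le\lambda^{-2}E\xi^2,\qquad E\tau^2\le\Lambda.
$$

Call a pair $(z_\cdot,\tau)$ {\em balanced} if $z_\cdot$ is admissible,
$z_0=0$, $\tau$ is a stopping time with $E\tau=1$ and $E\tau^2\le\Lambda$,
and the law of $z_\tau$ is a finite mixture of laws from $\Theta$. Every law
from $\Theta$ arises from a balanced pair: take $z_t=(E\xi^2)^{1/2}w_t$.
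Every admissible $z_\cdot$ with $z_0=0$ also belongs to a balanced pair.
Indeed, embedding a variable of the largest variance gives $E\tau\ge1$, and
embedding one of the smallest variance gives $E\tau\le1$. It remains to
choose between the two by an independent, suitably biased coin added to
$\cF_0$.

Consequently, for integers $m\ge1$ and real $R\ge0$,
\begin{equation}\label{two}
\begin{split}
S^m\phi(x)&=\sup E(S^{m-1}\phi)(x+z_\tau),\\
u(mR,y)&=\sup Eu\big(R(m-\tau)^+,y+\sqrt R\,z_{\tau\wedge m}\big),
\end{split}
\end{equation}
where both suprema are over all balanced pairs. To see the second equality,
note that by scaling $u(R(m-t),y+\sqrt Rz_t)$, $t\le m$, is a
supermartingale. The expectation therefore lies between
$E\phi(y+\sqrt Rz_m)$ and $u(mR,y)$, and the supremum of the former is the
latter.

We prove by induction on $m$ that, for all $x,y\in\bR$ and $R\ge0$,
\begin{equation}\label{ind}
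|S^m\phi(x)-u(mR,y)|^2\le2\big(|x-y|^2+A_m(R-1)^2+B_m\big),
\end{equation}
with $A_m,B_m$ specified below. The difference on the left is at most
$|x-y|+\sqrt m(1+\sqrt R)$ in absolute value, and
$(1+\sqrt R)^2\le5+(R-1)^2$. So for $m\le m_0:=\lceil\Lambda\rceil$ we take
$A_m=m$ and $B_m=5m$.

Let $m>m_0$. For a balanced pair put
$$
x'=x+z_\tau,\quad y'=y+\sqrt R\,z_{\tau\wedge m},\quad
R'=R(m-\tau)^+/(m-1).
$$
By \eqref{two} the left-hand side of \eqref{ind} does not exceed
$$
\sup E|S^{m-1}\phi(x')-u((m-1)R',y')|^2.
$$
Orthogonality of martingale increments gives
\begin{align*}
E|x'-y'|^2&\le|x-y|^2+(1-\sqrt R)^2E\tau+E(\tau-m)^+\\
&\le|x-y|^2+(R-1)^2+\Lambda/m.
\end{align*}
The variable $R(m-\tau)/(m-1)$ has mean $R$, and taking its positive part
does not increase its distance to $1$. Hence, with
$\varepsilon_m=2\Lambda/(m-1)^2$,
$$
E(R'-1)^2\le(R-1)^2+\frac{\Lambda R^2}{(m-1)^2}
\le(1+\varepsilon_m)(R-1)^2+\varepsilon_m.
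$$
Thus \eqref{ind} holds with
$$
A_m=1+(1+\varepsilon_m)A_{m-1},\quad
B_m=B_{m-1}+\Lambda/m+\varepsilon_mA_{m-1}.
$$
Since $\sum_{m>m_0}\varepsilon_m\le4$, we have $A_m\le e^4m$ and
$B_m\le N\Lambda\ln(m+1)$. Taking $m=n$, $R=1$, and $x=y=0$ in \eqref{ind}
and using \eqref{scaling}, we obtain (b).
\end{proof}

\begin{remark}
The constants in Theorem \ref{second} must depend on $\underline\sigma$,
unlike those in \cite{Kr20}. For instance, let $\phi(x)=-|x|$. Let $\Theta$
consist of a symmetric $\pm1$ variable and a variable $\xi$ that equals each
of $\pm n^{1/3}$ with probability $1/(8n)$ and is zero otherwise. Then
$\bar\sigma=M_1=1$ and $\underline\sigma=n^{-1/6}/2$. By concavity
$v(0,0)=-\underline\sigma\sqrt{2/\pi}$, whereas
$v_n(0,0)\ge-\sqrt nE|\xi|=-\underline\sigma/2$. The error exceeds
$n^{-1/6}/7$. With $n^{1/4}$ in place of $n^{1/3}$ we have $M_2=1$ and an
error exceeding $n^{-1/4}/7$. So Krylov's exponents $1/6$ and $1/4$ are the
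best ones that hold uniformly in $\underline\sigma$, although no fixed
$\Theta$ attains them.
\end{remark}

\section{Sharpness of the logarithmic factors}\label{sharp}

\begin{theorem}\label{third}
For each $\beta\in(0,1]$ there exist $c>0$ and a family $\Theta$ with
$\underline\sigma=\bar\sigma=1$ and $M_\beta<\infty$, and with $M_2<\infty$
if $\beta=1$, such that for all large $n$
$$
\sup_{[\phi]_\beta\le1}\big(v_n(0,0)-v(0,0)\big)\ge
\begin{cases}
c\,n^{-\beta/2}\ln n,&\beta<1,\\
c\,(n^{-1}\ln n)^{1/2},&\beta=1.
\end{cases}
$$
\end{theorem}

\begin{proof}
Here the constants $c>0$ and $N$ may depend on $\beta$ and $\Theta$. We
choose $\Theta$ to contain a standard normal variable and to satisfy
\begin{equation}\label{char}
\sup_\Theta|Ee^{i\nu\xi}-e^{-\nu^2/2}|\ge c\nu^{2+\beta}
\quad\text{for all small }\nu>0.
\end{equation}
For $\beta=1$ it suffices to add one bounded variable with mean $0$,
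variance $1$, and nonzero third moment. For $\beta<1$ we add, for each
$\nu\in(0,1]$, a symmetric variable $\xi$ whose modulus is $2\pi/\nu$ with
probability $p=(\nu/2\pi)^{2+\beta}$ and is $b$ otherwise. The number
$b\in(0,1]$ is determined by $E\xi^2=1$. Then $E|\xi|^{2+\beta}\le2$ and
$$
E\cos\nu\xi\ge1-(1-p)b^2\nu^2/2=1-\nu^2/2+2\pi^2p,
$$
which gives \eqref{char}.

Rescale with $\ell=1$, so that $h=1$, $T=n$, and $u(t)=H_t\phi$. Let $\phi$
be periodic with $[\phi]_\beta\le1$. For integers $t\ge0$ put
$$
F_{t,\xi}=Eu(t,\cdot+\xi)-Eu(t,\cdot+w_1),\qquad
F_t=\sup_\Theta F_{t,\xi}=Su(t)-u(t+1).
$$
Since $\Theta$ contains a normal variable, $F_t\ge0$. For $t\ge1$ Taylor's
formula gives
$\|F_{t,\xi}\|\le N[D^2H_t\phi]_\beta\le Nt^{-1-\beta/2}\|\phi\|$. Applying
this linear estimate to $\phi(\cdot+z)-\phi$, we get
$[F_t]_\beta\le Nt^{-1-\beta/2}$.

By subadditivity, $S^{k+1}u(t)\ge S^ku(t+1)-S^k(-F_t)$. Therefore
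$$
S^n\phi-u(n)\ge\sum_{t=0}^{n-1}\big(-S^{n-1-t}(-F_t)\big).
$$
All terms on the right are nonnegative, and we discard those with
$t<\sqrt n$. By Theorem \ref{second} (a) and \eqref{scaling}, each remaining
term is at least $H_{n-1-t}F_t-Nt^{-1-\beta/2}\ln n$. Writing $\av$ for the
average over a period, we arrive at
$$
\av(S^n\phi-u(n))\ge\sum_{\sqrt n\le t<n}\av F_t-N.
$$

Let $\nu$ be a frequency of the Fourier series of $\phi$, with coefficient
$\hat\phi(\nu)$. As $F_t\ge F_{t,\xi}^+$ and $\av F_{t,\xi}=0$,
$$
2\av F_t\ge\av|F_{t,\xi}|\ge
|\hat\phi(\nu)|e^{-t\nu^2/2}|Ee^{i\nu\xi}-e^{-\nu^2/2}|.
$$
Let $\cJ$ be the set of integers $j$ with $\sqrt n\le16^j\le n/2$. For large
$n$ its cardinality $J$ is at least $c\ln n$. Put $\nu_j=4^{-j}$, and let
$\phi$ have period $2\pi4^{\max\cJ}$. Using \eqref{char} with $\nu=\nu_j$
for $16^j\le t<2\cdot16^j$, we obtain
\begin{equation}\label{four}
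\av(S^n\phi-u(n))\ge c\sum_{j\in\cJ}\nu_j^\beta|\hat\phi(\nu_j)|-N.
\end{equation}

If $\beta<1$, take the Weierstrass sum
$\phi(x)=c\sum_{j\in\cJ}\nu_j^{-\beta}\cos\nu_jx$. We have
$[\phi]_\beta\le1$ for small $c$, because
$\sum_j\nu_j^{-\beta}\min(2,\nu_j|z|)\le N|z|^\beta$. The sum in
\eqref{four} then equals $cJ/2$.

If $\beta=1$, we use the classical complex Riesz product of Salem and
Zygmund and define $\phi$ by $\phi(0)=0$ and
$$
\phi'(x)=e^{-1/2}\operatorname{Im}\prod_{j\in\cJ}
\big(1+iJ^{-1/2}\cos\nu_jx\big).
$$
Then $|\phi'|\le e^{-1/2}(1+1/J)^{J/2}\le1$. The sums
$\sum_j\varepsilon_j\nu_j$ with $\varepsilon_j\in\{0,\pm1\}$ are all
distinct. Hence $\phi'$ has mean zero, $\phi$ is periodic, and
$\nu_j|\hat\phi(\nu_j)|=\frac12e^{-1/2}J^{-1/2}$. The sum in \eqref{four}
equals $\frac12e^{-1/2}J^{1/2}$.

In both cases we translate $\phi$ so that $S^n\phi-u(n)$ attains its maximum
at the origin, and the theorem follows from \eqref{scaling}.
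\end{proof}

{\em Open problem.} One case is not settled here: $\beta=1$ and
$\underline\sigma>0$ with only the third moments bounded. By \cite{So26} and
Theorem \ref{third}, the worst rate in that case lies between
$(n^{-1}\ln n)^{1/2}$ and $n^{-1/2}\ln n$. We do not know the exact power
of the logarithm, or whether it depends on $\underline\sigma/\bar\sigma$.

\end{document}
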